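\documentclass[12pt,a4paper]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Languages of interval exchanges]{Languages of interval exchange transformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferenczi, Hubert and Zamboni proved that a language codes a generalized interval exchange transformation, with or without flips, if and only if it satisfies an order condition, and that it codes a standard one if and only if it is moreover recurrent. We deduce both theorems from one elementary construction, which turns a measure on the subshift into an interval exchange transformation. The same construction shows that their necessary condition for natural codings of affine interval exchange transformations is sufficient, as they conjectured.
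\end{abstract}
\maketitle

An interval exchange transformation cuts the unit interval into finitely many pieces and reassembles them, possibly turning some of them over. It is {\em standard}, {\em affine} or {\em generalized} according as the pieces are moved by isometries, affine maps or homeomorphisms. Rauzy \cite{rau} asked for a description of the languages which code these maps. Ferenczi and Zamboni \cite{fz} gave one for standard unflipped maps under Keane's i.d.o.c.\ condition, in terms of two orders on the alphabet, and Belov and Chernyatev \cite{bc} gave another in terms of Rauzy graphs. The general answer is due to Ferenczi, Hubert and Zamboni \cite{fhz}. For any prescribed set of flips, the natural codings
\begin{itemize}
\item of generalized interval exchange transformations are the languages satisfying an {\em order condition} (Theorem \ref{tgen} below, Theorem 19 of \cite{fhz}),
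\item of standard ones are the {\em recurrent} languages among these (Theorem \ref{tsta} below, Theorem 13 of \cite{fhz}),
\item of minimal ones are the {\em aperiodic uniformly recurrent} languages among these (Theorem \ref{tmin} below, Theorem 14 of \cite{fhz}).
\end{itemize}
Numbers and comparisons refer to the arXiv version of \cite{fhz}.

The only proof of these results that we know is the original one. It first splits a recurrent language into finitely many uniformly recurrent ones, through a study of bispecial words, complexity and Rauzy graphs. It then identifies the coding of a standard map by an induction on the extensions of each bispecial word. For a general language it shows that there are finitely many non-recurrent orbits, locates them in a standard model of the recurrent part, and inserts them by a Denjoy blow-up.\\

The present proof needs none of these steps. The order condition says that, when the words $aw$ of a given length are sorted by their first letter, their tails $w$ come out sorted too. Hence any measure of full support on the subshift which is boundedly distorted by the shift can be laid out on $[0,1]$, and the shift becomes an interval exchange transformation (Proposition \ref{preal}). It remains to choose the measure.
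\begin{itemize}
\item A weighted average of the translates of any measure of full support gives a generalized map. Thus Theorem \ref{tgen} depends only on Lemma \ref{lsort} and Section \ref{siet}.
\item An invariant measure gives a standard map. For a recurrent language, one with full support exists because each word has finitely many return words.
\item A measure which the shift multiplies by a constant on each letter gives an affine map. This leads to Theorem \ref{taff}, which strengthens Theorem 20 and Corollary 21 of \cite{fhz} and proves Conjecture 1 of that paper.
\end{itemize}
The main proof ends with Section \ref{sgen}; apart from the definitions, it uses only basic measure theory and compactness. Section \ref{saff} treats the affine case, and Section \ref{sexa} checks that the four classes of languages considered in \cite{fhz} are distinct. We do not revisit the more general families of counter-examples built there.\\

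Several ingredients have earlier sources. Lengths are taken from an invariant measure in \cite{fz} and \cite{fhz}, and lexicographically ordered measured shifts are mapped to the interval by Lopez and Narbel \cite{ln} and Brown \cite{br}. Our order on words is the signed order of kneading theory \cite{mt}, which appears for sequences in \cite{fhz}; the link between order conditions and sorting is studied in \cite{fz2}. Averaging a measure to get Lipschitz maps is a known device, used for groups of circle homeomorphisms in \cite{dkn}. The count of return words follows the start of the proof of Lemma 9 of \cite{fhz}. For the affine case we use the weights put on wandering orbits in \cite{cg}, the point of view of conformal measures, for which see \cite{bfkt}, and a reduction from words to letters which is known for dendric subshifts \cite{bcb}, \cite{bal}.

\section{Languages}
\subsection{Usual definitions}

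A {\em language} $L$ on a finite alphabet $\cA$ is a set of words which contains the letters and the factors of its elements, and in which each word can be extended by a letter on either side. We write $L_n$ for its words of length $n$, and $\varepsilon$ for the empty word. A word $w$ is {\em right special} if $wc,wd\in L$ for two different letters $c,d$; {\em left special} is defined symmetrically, and {\em bispecial} means both.

We call $L$ {\em recurrent} if each $w\in L$ occurs at least twice in some word of $L$, {\em uniformly recurrent} if each $w\in L$ occurs in all long enough words of $L$, and {\em aperiodic} if no nonempty word has all its powers in $L$.

Let $X\subset\cA^{\GZ}$ be the compact set of sequences whose factors are all in $L$, and $S$ the shift, $(Sx)_n=x_{n+1}$. For $w\in L_n$, the {\em cylinder} $[w]=\{x\in X: x_0\cdots x_{n-1}=w\}$ is nonempty and clopen. Measures on $X$ are Borel measures.

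\subsection{Languages with order conditions}

Fix a set $\cF\subset\cA$ of {\em flipped} letters. A word is {\em even} or {\em odd} according to the parity of the number of occurrences of flipped letters in it. Given a total order $<_D$ on $\cA$, let $<_{D,w}$ be $<_D$ if $w$ is even, and its reverse if $w$ is odd.

\begin{definition}
$L$ satisfies the {\em $\cF$-flipped order condition} for two total orders $<_A$ and $<_D$ on $\cA$ if, for all $awc$ and $bwd$ in $L$ with letters $a\ne b$ and $c\neq d$,
$$a<_A b\iff c<_{D,w}d.$$
\end{definition}

We order words of equal length by their first difference: $wc\cdots\prec wd\cdots$ when $c<_{D,w}d$. This is a total order, and by definition
\begin{itemize}
\item[(P1)] $u\prec v$ implies $uc\prec vd$ for all letters $c,d$;
\item[(P2)] the map $u\mapsto au$ preserves $\prec$ if $a\notin\cF$, and reverses it if $a\in \cF$.
\end{itemize}

\begin{lemma}\label{lsort}
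Under the order condition, if $au,bv\in L_{n+1}$ and $a<_Ab$, then $u\preceq v$.
\end{lemma}
\noindent{\bf Proof}\\
If $u\neq v$, write $u=wc\cdots$ and $v=wd\cdots$ with $c\ne d$. Then $awc$ and $bwd$ are in $L$, so $c<_{D,w}d$. \qed

\section{Interval exchange transformations}\label{siet}

Finitely many disjoint open subintervals of an interval {\em tile} it if they cover all but finitely many of its points.

\begin{definition}
An {\em $\cF$-flipped generalized interval exchange transformation} $T$ consists of two tilings $(I_a)$ and $(TI_a)$ of $(0,1)$ by nonempty intervals indexed by $\cA$, and of homeomorphisms $T:I_a\to TI_a$, decreasing for $a\in\cF$ and increasing otherwise. It is {\em affine} if these maps are affine, and {\em standard} if they are isometries. The {\em orders of $T$} are the left-to-right order $<_D$ of the $I_a$ and the left-to-right order $<_A$ of the $TI_a$.
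\end{definition}

\subsection{Codings}

A point $t$ is {\em regular} if $T^nt$ is defined for all $n\in\GZ$; only countably many points are not. Its {\em trajectory} is the sequence $x$ such that $T^nt\in I_{x_n}$. The factors of the trajectories form the {\em natural coding} $L(T)$. We say $T$ is {\em minimal} if every regular point has a dense orbit. A nonempty open interval $J$ is {\em wandering} if $T^nJ\cap J=\emptyset$ for all $n>0$.

Define $I_\varepsilon=(0,1)$ and
\begin{equation}\label{ecyl}
I_{aw}=I_a\cap T^{-1}I_w .
\end{equation}
By induction, $I_w$ is an open interval, on which $T^{|w|}$ is increasing if $w$ is even and decreasing if $w$ is odd. As regular points are dense, $w\in L(T)$ if and only if $I_w\neq\emptyset$. For each $n$, the nonempty $I_w$ with $|w|=n$ tile $(0,1)$.

\subsection{Orders}

We recall the easy direction, Proposition 8 of \cite{fhz}.

\begin{proposition}\label{pnec}
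$L(T)$ satisfies the $\cF$-flipped order condition for the orders of $T$.
\end{proposition}
\noindent{\bf Proof}\\
Let $awc,bwd\in L(T)$ with $a\ne b$, $c\ne d$. Pick $s\in TI_a\cap I_{wc}$ and $t\in TI_b\cap I_{wd}$. Then $s<t$ is equivalent to $a<_Ab$. As $T^{|w|}$ is monotone on $I_w$ and sends $s$ into $I_c$ and $t$ into $I_d$, it is also equivalent to $c<_{D,w}d$. \qed\\

All the converse statements will come from the next proposition.

\begin{proposition}\label{preal}
Let $L$ satisfy an $\cF$-flipped order condition. Let $\mu$ be a probability on $X$, and $p_a$, $q_a$, $a\in\cA$, be positive numbers such that
$$0<p_a\,\mu[aw]\le \mu(S[aw])\le q_a\,\mu[aw]\qquad\text{for all } aw\in L.$$
Then $L=L(T)$ for an $\cF$-flipped generalized interval exchange transformation $T$, with the given orders, such that
\begin{equation}\label{elip}
p_a|s-t|\le|Ts-Tt|\le q_a|s-t|\qquad\text{for } s,t\in I_a.
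\end{equation}
In particular, $T$ is affine if $p_a=q_a$ for all $a$, and standard if $p_a=q_a=1$ for all $a$.
\end{proposition}
\noindent{\bf Proof}\\
For each $n$, tile $(0,1)$ by intervals $J_w$, $w\in L_n$, of lengths $\mu[w]$, in the order $\prec$. By (P1), the $J_{wc}$ tile $J_w$. Put $J_w=\emptyset$ for $w\notin L$. Tile $(0,1)$ also by intervals $K_a$, $a\in\cA$, of lengths $\mu(S[a])$, in the order $<_A$. We claim that
\begin{equation}\label{ekey}
K_a\cap J_w \text{ has length } \mu(S[aw]) \text{ if } aw\in L, \text{ and is empty otherwise.}
\end{equation}
Indeed, sort the words $aw\in L_{n+1}$ by $a$ for $<_A$, breaking ties by $w$ for $\prec$, and tile $(0,1)$ in this order by intervals of lengths $\mu(S[aw])$. The sets $S[aw]$ with a given $a$ partition $S[a]$, so the corresponding intervals tile $K_a$. By Lemma \ref{lsort} the list is also sorted by $w$. The sets $S[aw]$ with a given $w$ partition $[w]$, so the corresponding intervals tile $J_w$. This proves \eqref{ekey}.

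Fix $a$ and $n$, and let $aw$ range over $L_{n+1}$. The $J_{aw}$ tile $J_a$ and the $K_a\cap J_w$ tile $K_a$. By (P2), these two tilings are in the same order if $a\notin\cF$, and in opposite orders if $a\in\cF$. So there is a homeomorphism $T_n:\overline{J_a}\to\overline{K_a}$, increasing or decreasing accordingly, which maps each $J_{aw}$ affinely onto $K_a\cap J_w$. By \eqref{ekey} it satisfies \eqref{elip}. By the Arzel\`a--Ascoli theorem, a subsequence of the $T_n$ converges uniformly. The limit $T$ satisfies \eqref{elip}, so it is a homeomorphism with the same orientation. Doing this for each $a$ defines an $\cF$-flipped generalized interval exchange transformation with $I_a=J_a$ and $TI_a=K_a$.

As the tilings are nested, $T_n$ maps $J_{aw}$ onto $K_a\cap J_w$ for all $n\ge|w|$, and hence so does $T$. Thus $J_{aw}=J_a\cap T^{-1}J_w$; by \eqref{ekey} this holds also when $aw\notin L$. Comparing with \eqref{ecyl}, we get $I_w=J_w$ for every word $w$. Therefore $L(T)=L$. \qed

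\section{Standard interval exchange transformations}

In the next two lemmas, $L$ satisfies an $\cF$-flipped order condition and $w\in L$ is nonempty.

\begin{lemma}\label{lspe}
Only finitely many right special words begin with $w$ and contain no other occurrence of $w$. Symmetrically, only finitely many left special words end with $w$ and contain no other occurrence of $w$.
\end{lemma}
\noindent{\bf Proof}\\
Suppose two such right special words can both be followed by the same two letters $c\ne d$. Neither is a proper suffix of the other, since the longer one would contain $w$ twice. So, if they are different, they end with $av$ and $bv$ for a word $v$ and letters $a\ne b$. Then $avc$, $bvd$, $avd$, $bvc$ are all in $L$, and the order condition makes $a<_Ab$ equivalent both to $c<_{D,v}d$ and to $d<_{D,v}c$, which is absurd. Hence there is at most one word for each pair $\{c,d\}$. The left special case is the same. \qed

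\begin{lemma}\label{lgap}
There is an $M$ such that, in every word of $L$, consecutive occurrences of $w$ start at most $M$ positions apart. If words of $L$ contain arbitrarily many occurrences of $w$, there is an $S$-invariant probability $\mu_w$ on $X$ with $\mu_w[w]>0$.
\end{lemma}
\noindent{\bf Proof}\\
A {\em return word} is a word of $L$ with exactly two occurrences of $w$, as a prefix and as a suffix. No return word is a proper prefix of another. So the longest common prefix of two different return words is one of the right special words of Lemma \ref{lspe}, and has bounded length. Hence there are finitely many return words, which gives $M$.

For each $k$, take $x^{(k)}\in X$ in which $w$ occurs at position $0$ and at least $k-1$ later positions. The probability $\frac1{kM}\sum_{j=0}^{kM-1}\delta_{S^jx^{(k)}}$ gives mass at least $1/M$ to the clopen set $[w]$. Any weak limit point of these probabilities is a suitable $\mu_w$. \qed

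\begin{theorem}\label{tsta}
The following are equivalent:
\begin{itemize}
\item[$(i)$] $L$ is recurrent and satisfies an $\cF$-flipped order condition;
\item[$(ii)$] $L$ is the natural coding of an $\cF$-flipped standard interval exchange transformation;
\item[$(iii)$] $L$ is the natural coding of an $\cF$-flipped generalized interval exchange transformation with no wandering interval.
\end{itemize}
\end{theorem}
\noindent{\bf Proof}\\
Assume $(i)$. Applying recurrence repeatedly, we find words of $L$ with arbitrarily many occurrences of any given $w\in L$. A convex combination of all the $\mu_w$ of Lemma \ref{lgap}, with positive coefficients, is invariant and positive on every cylinder. Proposition \ref{preal} with $p_a=q_a=1$ gives $(ii)$.

A standard map preserves Lebesgue measure, so $(ii)$ implies $(iii)$ by Poincar\'e recurrence.

Under $(iii)$, the order condition holds by Proposition \ref{pnec}. For $w\in L$, the open set $I_w\cap T^{-n}I_w$ is nonempty for some $n>0$, and the trajectory of a regular point in it contains $w$ twice. \qed

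\begin{theorem}\label{tmin}
$L$ is the natural coding of a minimal $\cF$-flipped generalized (resp.\ standard) interval exchange transformation if and only if it is aperiodic, uniformly recurrent, and satisfies an $\cF$-flipped order condition.
\end{theorem}
\noindent{\bf Proof}\\
Let $L=L(T)$, and let $t$ be a regular point with dense orbit. There is no wandering interval, so $L$ is recurrent and satisfies the order condition. Any two words $v,w\in L$ occur in the trajectory of $t$, hence in a common word $u\in L$. Some word of $L$ contains three disjoint occurrences of $u$, and there $v$ lies between two occurrences of $w$. By Lemma \ref{lgap}, $v$ contains $w$ as soon as $|v|\ge M+|w|$. Thus $L$ is uniformly recurrent.

If all the powers of a word of length $p>0$ were in $L$, then by uniform recurrence the trajectory of $t$ would have period $p$. For each $i$, the points $T^{i+2pk}t$, $k\in\GZ$, would lie in one interval $I_{vv}$ with $|v|=p$, on which $T^{2p}$ is increasing. The orbit of $t$ would be a finite union of monotone sequences, which is not dense. So $L$ is aperiodic.

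Conversely, let $T$ be the standard map given by Theorem \ref{tsta}. Suppose a nonempty open interval $J\subset(0,1)$ contains no $I_w$, $w\in L$. As the tilings by the $I_w$ are nested, $J$ contains at most one of their endpoints, and after shrinking $J$ it contains none. Then all points of $J$ have the same forward trajectory, which is periodic since $J$ is not wandering. This contradicts aperiodicity. So each $J$ contains some $I_w$, $w\in L$, and by uniform recurrence every infinite forward orbit visits $I_w$. \qed

\section{Generalized interval exchange transformations}\label{sgen}

\begin{theorem}\label{tgen}
$L$ is the natural coding of an $\cF$-flipped generalized interval exchange transformation $T$ if and only if it satisfies an $\cF$-flipped order condition. The orders of $T$ can be taken to be those of the condition, and, for any given $\lambda>1$, the branches of $T$ and their inverses can be taken $\lambda$-Lipschitz.
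\end{theorem}
\noindent{\bf Proof}\\
One direction is Proposition \ref{pnec}. For the other, let $\nu$ be a probability on $X$ with an atom in each cylinder, and put
$$\mu(B)=c\sum_{k\in\GZ}\lambda^{-|k|}\,\nu(S^kB),$$
with $c$ such that $\mu(X)=1$. Then $\mu$ is positive on cylinders, and $\lambda^{-1}\mu(B)\le\mu(SB)\le\lambda\mu(B)$ for every Borel set $B$. Apply Proposition \ref{preal} with $p_a=\lambda^{-1}$ and $q_a=\lambda$. \qed

\section{Affine interval exchange transformations}\label{saff}

A sequence $z\in X$ is {\em recurrent} if each of its factors occurs in it at infinitely many positive and infinitely many negative positions. Given real numbers $\theta_a$, $a\in\cA$, put
$$\Theta_n(z)=\sum_{0\le j<n}\theta_{z_j}\quad (n\ge0),\qquad \Theta_n(z)=-\sum_{n\le j<0}\theta_{z_j}\quad(n<0).$$
The condition of Theorem 20 of \cite{fhz} is
\begin{equation}\label{esum}
\sum_{n\in\GZ}\exp\Theta_n(z)<+\infty\quad\text{for every non-recurrent } z\in X .
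\end{equation}
For a given $z$, convergence is unaffected by shifting $z$. Condition \eqref{esum} gives no control on the part of $X$ which lies away from the non-recurrent sequences. The next lemma will let us adjust the slopes to that part.

\begin{lemma}\label{lcob}
Let $L$ satisfy an $\cF$-flipped order condition. Every locally constant real function $f$ on $X$ can be written
$$f(x)=\eta_{x_0}+g(Sx)-g(x),$$
with real numbers $\eta_a$ and a locally constant $g$. Moreover, $X$ has finitely many invariant clopen subsets.
\end{lemma}
\noindent{\bf Proof}\\
We work modulo the functions $g\circ S-g$ with $g$ locally constant. We may thus replace $f$ by $f\circ S^k$, and assume $f$ is a function of $x_0\cdots x_{n+1}$ for some $n\ge0$. For fixed $w\in L_n$, the order condition lets us list the words $awb\in L$ so that $a$ is nondecreasing for $<_A$ and $b$ is nondecreasing for $<_{D,w}$. Each word in the list has an $a$ or a $b$ not seen before. So we can choose, one after the other, numbers $\alpha(aw)$ and $\beta(wb)$ such that $f(awb)=\alpha(aw)+\beta(wb)$. Viewing $\alpha$ and $\beta$ as functions of $x_0\cdots x_n$, we have $f=\alpha+\beta\circ S$, which is equivalent to $\alpha+\beta$. Induction on $n$ proves the first assertion.

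If there were $\#\cA+1$ disjoint nonempty invariant clopen sets, some nonzero linear combination $f$ of their indicator functions would have $\eta=0$. Then $nf=g\circ S^n-g$ would be bounded in $n$, which is absurd. So the Boolean algebra of invariant clopen sets is finite. \qed

\begin{theorem}\label{taff}
$L$ is the natural coding of an $\cF$-flipped affine interval exchange transformation if and only if it satisfies an $\cF$-flipped order condition and \eqref{esum} holds for some $\theta$. If $L=L(T)$ and $T$ has slope $\pm\exp\theta_a$ on $I_a$, then \eqref{esum} holds for this $\theta$.
\end{theorem}
\noindent{\bf Proof}\\
Let $L=L(T)$ with slopes $\pm\exp\theta_a$; the order condition holds by Proposition \ref{pnec}. Let $z$ be non-recurrent. Some factor $w$ has a last or a first occurrence in $z$, say a last one, the other case being symmetric. Let $u$ be the factor of $z$ of length $M+|w|$ starting there, with $M$ as in Lemma \ref{lgap}. In a word of $L$, no occurrence of $w$ can start after the start of an occurrence of $u$, as the first one to do so would lie inside $u$. So no word of $L$ contains $u$ twice.

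By Lemma \ref{lspe}, the right special words beginning with $u$ and the left special words ending with $u$ have bounded length. Hence, if $v$ is a factor of $z$ extending $u$ far enough on both sides, $[v]$ consists of a single shift of $z$, which we may take to be $z$. All regular points of $I_v$ have trajectory $z$. As $z$ is not periodic, the images of this set of points by the $T^n$, $n\in\GZ$, are disjoint. Their measures are $|I_v|\exp\Theta_n(z)$, which proves \eqref{esum}.\\

Conversely, assume the order condition and \eqref{esum}. Let $Z$ be the closure of the set of non-recurrent sequences, and $Y=X\setminus Z$; both are invariant. If $[w]\subset Y$, all sequences containing $w$ are recurrent, so by Lemma \ref{lgap} they form the invariant clopen set $\bigcup_{0\le k<M}S^{-k}[w]$. The open set $Y$ is a union of such sets, so it is clopen by Lemma \ref{lcob}. Thus the function $f$ equal to $\theta_{x_0}$ on $Z$ and to $0$ on $Y$ is locally constant.

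For each nonempty $w\in L$ there is a finite measure $\nu$ with $\nu[w]>0$ and
\begin{equation}\label{econf}
\nu(SB)=\int_B e^f\,d\nu\quad\text{for every Borel set }B.
\end{equation}
Indeed, if $[w]$ contains a non-recurrent $z$, take $\sum_{n\in\GZ} e^{\Theta_n(z)}\delta_{S^nz}$. Otherwise $[w]\subset Y$, and we take the restriction to $Y$ of the measure $\mu_w$ of Lemma \ref{lgap}. Summing these measures with small positive coefficients, we get a finite measure $\nu$ which satisfies \eqref{econf} and is positive on all cylinders.

Write $f$ as in Lemma \ref{lcob}, and let $\mu$ be the probability $c\,e^{-g}\nu$. For $B\subset[a]$,
$$\mu(SB)=c\int_Be^{f-g\circ S}\,d\nu=e^{\eta_a}\mu(B).$$
Proposition \ref{preal} with $p_a=q_a=e^{\eta_a}$ gives the required affine map. \qed

\section{Counter-examples}\label{sexa}

A {\em grouped coding} of an affine interval exchange transformation is the natural coding of a generalized one whose branches are piecewise affine, with finitely many pieces. Standard natural codings, affine natural codings, grouped codings and generalized natural codings form an increasing chain of classes. The following unflipped examples, all taken from \cite{fhz}, show that each inclusion is strict.

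\subsection{Affine with natural coding}

\begin{example}
The factors of $\cdots111222\cdots$ satisfy the order condition with $1<_D2$ and $1<_A2$, and \eqref{esum} holds when $\theta_1>0>\theta_2$. The word $12$ never occurs twice. By Theorems \ref{taff} and \ref{tsta}, this language is the natural coding of an affine map and of no standard one.
\end{example}

\subsection{Affine with grouped coding}

\begin{example}
For the factors of $\cdots1112111\cdots$, condition \eqref{esum} would need both $\theta_1<0$ and $\theta_1>0$, so they are not an affine natural coding. They are the grouped coding, by $I_1=(0,\frac34)$ and $I_2=(\frac34,1)$, of the map sending $(0,\frac12)$, $(\frac12,\frac34)$, $(\frac34,1)$ onto $(\frac14,\frac12)$, $(\frac12,1)$, $(0,\frac14)$ by increasing affine maps.
\end{example}

\subsection{Generalized}

Let $y$ be the Fibonacci word, fixed by $1\mapsto12$, $2\mapsto1$. We use the following classical facts, see Chapter 2 of \cite{lot}. Its language is closed under reversal, and its left special words are the prefixes of $y$. Its bispecial words are the palindromic prefixes $w$ of $y$, of which there are infinitely many, and their two-sided extensions are $1w2$, $2w1$ and $bwb$, where $wb$ is a prefix of $y$. Finally, $y$ contains no fourth power \cite{kar}.

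\begin{example}
Let $L$ be the set of factors of $\tilde y3y$, where $\tilde y$ is the reversal of $y$. Its bispecial words are the same words $w$, with the additional extensions $3wb$ and $bw3$. For $b=1$ as for $b=2$, the five extensions satisfy the order condition with $1<_D3<_D2$ and $2<_A3<_A1$. By Theorem \ref{tgen}, $L$ is a generalized natural coding.

Suppose $L=L(T)$ with $T$ piecewise affine. We use a distortion argument of Denjoy type, close to the proof of Theorem 24 of \cite{fhz}. Let $V$ be the sum of the absolute values of the jumps of $\log|T'|$, and let $w$ be a palindromic prefix of $y$, of length $k>0$. As there is no fourth power, two occurrences of $w$ start more than $k/3$ positions apart. So the intervals $T^jI_w$, $0\le j<k$, cover each point at most three times, and $\log|(T^k)'|$ varies by at most $3V$ on $I_w$. Up to countable sets, $TI_3$ and $T^{-k}I_3$ lie in $I_w$, whence, for Lebesgue measure,
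$$\frac{|T^{k+1}I_3|}{|TI_3|}\ \ge\ e^{-3V}\frac{|I_3|}{|T^{-k}I_3|}.$$
But the $T^nI_3$, $n\in\GZ$, are disjoint, so as $k\to\infty$ the left side tends to $0$ and the right side to $+\infty$. Hence $L$ is not a grouped coding.
\end{example}

\end{document}
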